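\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage{cite}
\usepackage{times}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cost}{\mathcal C}
\newcommand{\Sq}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Random matching with rough densities on irregular domains]
{Quadratic random matching with rough densities on irregular planar domains}
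\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\mu_n$ be the empirical measure of $n$ independent points whose law $\mu$
has density $\rho$ on a bounded domain $\Omega\subset\R^2$. Ambrosio, Goldman
and Trevisan showed that $\E W_2^2(\mu_n,\mu)\sim|\Omega|\log n/(4\pi n)$ if
$\Omega$ is Lipschitz and $\rho$ is H\"older continuous and bounded below. They
left open the case of less regular domains and densities. We show that no
continuity is needed. The formula and its bipartite version hold on every John
domain whenever $\rho\in L^p$ and $1/\rho\in L^q$ with $1/p+1/q\le1$, and
whenever $\rho$ is an $A_2$ weight. For densities bounded above and below they
hold on every domain with integrable quasihyperbolic distance, and hence on
every $C^\alpha$ domain with $\alpha>1/2$. Examples show that the conditions
$1/p+1/q\le1$ and $\alpha>1/2$ are both sharp. The lower bound, with the exact
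constant, holds for every probability measure in the plane.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the leading term of the expected cost in the planar
quadratic random matching problem when the density is only measurable and the
domain is irregular. We start with the problem and its history. Let $\mu$ be a
Borel probability measure on $\R^2$, let $X_1,X_2,\dots,Y_1,Y_2,\dots$ be
independent points with law $\mu$, and put
\[
\mu_n=\frac1n\sum_{i=1}^n\delta_{X_i},\qquad
\nu_m=\frac1m\sum_{i=1}^m\delta_{Y_i},\qquad \nu_\infty=\mu .
\]
We study
\[
\cost_{n,m}=\E\,W_2^2(\mu_n,\nu_m),\qquad n\le m\le\infty,
\]
where $W_2$ is the Wasserstein distance for the cost $|x-y|^2$. Thus
$n\,\cost_{n,n}$ is the expected minimum of $\sum_i|X_i-Y_{\sigma(i)}|^2$ over
all permutations $\sigma$, and $\cost_{n,\infty}$ measures how well a sample
approximates its law.

For the uniform measure on the unit square, Ajtai, Koml\'os and
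Tusn\'ady~\cite{AKT} proved that $\cost_{n,n}$ has order $n^{-1}\log n$.
Caracciolo, Lucibello, Parisi and Sicuro~\cite{CLPS} predicted the constant
$1/(2\pi)$ by linearizing the Monge--Amp\`ere equation. This was proved by
Ambrosio, Stra and Trevisan~\cite{AST}; see also~\cite{AG}. Benedetto and
Caglioti~\cite{BC} conjectured that for a smooth positive density on a smooth
domain the constant depends only on the area of the domain. We give this
behavior a name.

\begin{definition}
Let $\Omega\subset\R^2$ be a bounded domain and let $\rho$ be a probability
density on $\Omega$. We say that $\mu=\rho\,dx$ satisfies the \emph{area law}
if, as $n\to\infty$,
\begin{equation}\label{eq:law}
\cost_{n,m}=\Big(\frac{|\Omega|}{4\pi}+o(1)\Big)\Big(\frac1n+\frac1m\Big)\log n
\end{equation}
uniformly in $n\le m\le\infty$.
\end{definition}

The upper bound for $m=n$ was proved in~\cite{BC} for positive Lipschitz
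densities on the square. Ambrosio, Goldman and
Trevisan~\cite[Theorems~1.1 and~1.2]{AGT} settled the conjecture. They proved
the area law when $\Omega$ is a Lipschitz domain and $\rho$ is H\"older
continuous and bounded below. The second open problem in their introduction
is to extend this to less regular domains and densities. As they point out,
some condition on the support, such as connectedness, is needed.

Later work has refined the asymptotics for regular data. Goldman, Huesmann and
Otto~\cite{GHO} estimated the remainder on the torus. Xu~\cite{Xu} found the
next term for smooth positive densities on surfaces with piecewise smooth
boundary. Armegioiu, Goldman, Grotto and Trevisan~\cite{AGGT} found the leading
constant for all power costs on the torus, and some unbounded laws, such as the
Gaussian, are treated in~\cite{CP}. To our knowledge the hypotheses
of~\cite{AGT} have not been weakened for general bounded domains.

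\bigskip

We prove the area law without any continuity of $\rho$. The density may be
unbounded and may degenerate, and the boundary may be fractal. Write
$d(x)=\dist(x,\partial\Omega)$.

\begin{definition}
A bounded domain $\Omega$ is a \emph{John domain} if there are $x_0\in\Omega$
and $c>0$ such that every $x\in\Omega$ can be joined to $x_0$ by a curve
$\gamma$ in $\Omega$, parametrized by arc length starting from $x$, with
$d(\gamma(s))\ge cs$ for all $s$.
\end{definition}

Lipschitz domains, the slit disc and the interior of the von Koch snowflake are
John domains. We write $\avg fA$ for the mean of $f$ over $A$. A positive
function $v$ on $\R^2$ is an \emph{$A_2$ weight} if $\avg vQ\avg{1/v}Q$ is
bounded over all squares $Q$.

\begin{theorem}\label{thm:john}
Let $\Omega\subset\R^2$ be a bounded John domain, let $\beta\ge0$, and let
$\rho=d^\beta\rho_0$ be a probability density on $\Omega$. Suppose that either
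\begin{itemize}
\item[(a)] $\rho_0\in L^p(\Omega)$ and $1/\rho_0\in L^q(\Omega)$, where
$1\le p,q\le\infty$ and $\frac1p+\frac1q\le1$; or
\item[(b)] $\rho_0$ is the restriction to $\Omega$ of an $A_2$ weight.
\end{itemize}
Then the area law holds.
\end{theorem}

The case $\beta=0$, $p=1$, $q=\infty$ says that on a John domain the area law
holds for \emph{every} probability density that is bounded below by a positive
constant.

The John condition can be relaxed as well. Fix $x_0\in\Omega$ and let
\[
k_\Omega(x)=\inf_\gamma\int_\gamma\frac{ds}{d}
\]
be the quasihyperbolic distance, where the infimum is over rectifiable curves
from $x_0$ to $x$ in $\Omega$. We call $\Omega$ a \emph{$C^\alpha$ domain} if
near each boundary point it is, after a rotation, the subgraph of an
$\alpha$-H\"older function.

\begin{theorem}\label{thm:qh}
Let $\Omega\subset\R^2$ be a bounded domain and let $\rho$ be a probability
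density on $\Omega$ such that $1/\rho\in L^\infty(\Omega)$ and
$\int_\Omega k_\Omega\,\rho\,dx<\infty$. Then the area law holds. In
particular, it holds if $\Omega$ is a $C^\alpha$ domain with $\alpha>1/2$ and
$\rho,1/\rho\in L^\infty(\Omega)$.
\end{theorem}

The exponents in both theorems are best possible.

\begin{theorem}\label{thm:sharp}
In each of the following statements the inequality holds for all large $n$ and
all $n\le m\le\infty$.
\begin{itemize}
\item[(a)] Let $1\le p\le\infty$ and $0<q<\infty$ satisfy $\frac1p+\frac1q>1$.
There are $\gamma>0$ and a probability density on the unit square with
$\rho\in L^p$ and $1/\rho\in L^q$ such that $\cost_{n,m}\ge n^{\gamma-1}$.
\item[(b)] Let $0<\alpha<1/2$. There are $\gamma>0$ and a bounded $C^\alpha$
domain whose uniform measure satisfies $\cost_{n,m}\ge n^{\gamma-1}$.
\item[(c)] For every $\Lambda>0$ there is a bounded $C^{1/2}$ domain of area at
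most $4$ whose uniform measure satisfies $\cost_{n,m}\ge\Lambda n^{-1}\log n$.
\end{itemize}
\end{theorem}

Thus the area law holds for the uniform measure on all $C^\alpha$ domains if
and only if $\alpha>1/2$. Netrusov and Safarov~\cite{NS} found the same
threshold for Weyl's law for the Neumann Laplacian. The domains with
$k_\Omega\in L^1(\Omega)$ are the $L^1$-averaging domains of Staples~\cite{St}.
We do not claim to characterize the individual measures that satisfy the area
law.

In the examples the cost is larger than~\eqref{eq:law} predicts. It is never
smaller.

\begin{theorem}\label{thm:lower}
Let $\mu$ be any Borel probability measure on $\R^2$, and let $\rho$ be the
density of its absolutely continuous part. Then
\[
\liminf_{n\to\infty}\ \inf_{n\le m\le\infty}\
\frac{\cost_{n,m}}{(\frac1n+\frac1m)\log n}\ \ge\ \frac{|\{\rho>0\}|}{4\pi}.
\]
\end{theorem}

The proof in~\cite{AGT} reduces to the uniform measure on small squares by
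almost isometric changes of variables, and this is where H\"older continuity is
used. We make no change of variables. For the upper bound we attach a unit flow
to each point. It spreads radially until it reaches the size of the Whitney
square containing the point, and then follows a tree of Whitney squares to the
root. Each small dyadic scale contributes about $|\Omega|\log2/(2\pi)$ to the
mean energy of the radial part, because of the Lebesgue differentiation
theorem. The part along the tree is of lower order. On John domains we estimate
it with the trees and the Hardy-type operator of
L\'opez-Garc\'ia~\cite{L1,L2}; see also~\cite[Sections~3 and~5]{CLO}. Whitney
decompositions already appear in~\cite{AGT}, and chains of Whitney cubes were
used by Letrouit and M\'erigot~\cite{LM} to study the stability of optimal maps
on John domains. The scheme of bounding the cost from above by a flow and from
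below by a potential with small Hessian is that of~\cite{AST}.

Section~\ref{sec:prelim} collects the facts we need about $W_2$ and Whitney
trees. In Section~\ref{sec:lower} we prove Theorem~\ref{thm:lower}. In
Section~\ref{sec:flows} we bound the expected cost by the mean energy of a
family of flows. Section~\ref{sec:upper} contains a general criterion for the
area law, which we apply in Section~\ref{sec:main} to prove
Theorems~\ref{thm:john} and~\ref{thm:qh}. The examples in
Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:necessity}.

We write $|A|$ for the area of $A$ and $\phi_A=|A|^{-1}\one_A$, and we identify
a density with the measure it defines. If $Q$ is a square, $KQ$ is the
concentric square with $K$ times its side. A dyadic number is an integer power
of $2$. The letters $C,c$ denote positive constants, independent of $n$ and
$m$, whose values can vary. Divergences are taken in the sense of distributions
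on all of $\R^2$.

\section{The Wasserstein distance and Whitney trees}\label{sec:prelim}

We begin with a lower and an upper estimate for $W_2$. Here $|D^2f|$ is the
operator norm.

\begin{lemma}\label{lem:dual}
Let $f\in C^2(\R^2)$ be bounded, with bounded gradient, and suppose that
$|D^2f|\le\eps<1$. Then for all probability measures $\sigma,\sigma'$,
\[
W_2^2(\sigma,\sigma')\ge2\int f\,d(\sigma-\sigma')
-\frac1{1-\eps}\int|\nabla f|^2\,d\sigma'.
\]
\end{lemma}

\begin{proof}
By Taylor's formula and Young's inequality,
\[
2f(x)-2f(y)\le2\nabla f(y)\cdot(x-y)+\eps|x-y|^2
\le\frac{|\nabla f(y)|^2}{1-\eps}+|x-y|^2 .
\]
Integrate this against any coupling of $\sigma$ and $\sigma'$.
\end{proof}

The next lemma is one half of the Benamou--Brenier formula;
see~\cite[Theorem~8.3.1]{AGS}.

\begin{lemma}\label{lem:BB}
Let $(\sigma_\tau)_{0\le\tau\le1}$ be a weakly continuous curve of probability
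measures supported in a fixed bounded set. If
$\partial_\tau\sigma_\tau+\dv(v_\tau\sigma_\tau)=0$ for a Borel vector field
$v$, then
$W_2^2(\sigma_0,\sigma_1)\le\int_0^1\int|v_\tau|^2\,d\sigma_\tau\,d\tau$.
\end{lemma}

We will solve the divergence equation only on rectangles.

\begin{lemma}\label{lem:div}
Let $g$ be a bounded function with integral zero that vanishes outside a
rectangle $R$. There is a vector field $v$ vanishing outside $R$ such that
$\dv v=g$ and $|v|\le3\diam(R)\|g\|_\infty$.
\end{lemma}

\begin{proof}
Take $R=[0,a]\times[0,b]$ and put $\bar g(x_1)=b^{-1}\int_0^bg(x_1,s)\,ds$. On
$R$ define
\[
v(x)=\Big(\int_0^{x_1}\bar g(s)\,ds,\
\int_0^{x_2}\big(g(x_1,s)-\bar g(x_1)\big)\,ds\Big).
\]
The normal component of $v$ vanishes on $\partial R$, so its extension by zero
has divergence $g$.
\end{proof}

We also record an elementary moment bound. If $Z$ is the sum of $n$
independent, identically distributed, centered random variables, each bounded
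by $1$ and with variance at most $v$, and if $nv\ge1$, then
\begin{equation}\label{eq:fourth}
\E Z^4\le nv+3(nv)^2\le4(nv)^2 .
\end{equation}

\medskip

Let $\Omega\subset\R^2$ be a bounded domain. Fix a Whitney decomposition
$\{Q_t\}_{t\in\Gamma}$ of $\Omega$ as in~\cite[Chapter~VI]{Stein}. It consists
of closed dyadic squares with disjoint interiors and with union $\Omega$, such
that
\[
\diam Q_t\le\dist(Q_t,\partial\Omega)\le4\diam Q_t .
\]
The side lengths $\ell_t$ of two touching squares differ by a factor of at most
$4$. Let $Q_t^*$ be the union of the Whitney squares that meet $Q_t$. Then
\begin{equation}\label{eq:whitney}
\tfrac32Q_t\subset Q_t^*\subset9Q_t,\qquad
\sum_t\one_{Q_t^*}\le C,\qquad c\ell_t\le d\le C\ell_t\ \text{ on }Q_t^*.
\end{equation}
Two distinct Whitney squares are \emph{adjacent} if they meet along a segment.

\begin{definition}
A \emph{Whitney tree} is a tree with vertex set $\Gamma$ and a root $o$, whose
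edges join only adjacent squares. We write $s\preceq t$, and call $s$ an
ancestor of $t$, if $s$ lies on the path from $o$ to $t$, endpoints included.
The parent of $t\ne o$ is denoted by $t^-$. The \emph{shadow} of $t$ is
$\Omega_t=\bigcup_{s\succeq t}Q_s$.
\end{definition}

The following result is due to L\'opez-Garc\'ia~\cite{L2}. We use it in the
form stated in~\cite[Proposition~5.2]{CLO}.

\begin{proposition}\label{prop:john}
A bounded John domain has a Whitney tree for which there is a constant $K$ such
that $\Omega_t\subset KQ_t$ for all $t\in\Gamma$.
\end{proposition}

On general domains we use the standard comparison between chains of Whitney
squares and the quasihyperbolic distance; see~\cite{Hu}.

\begin{lemma}\label{lem:qh}
Every bounded domain has a Whitney tree such that
$\#\{s:s\preceq t\}\le C(1+k_\Omega(x))$ for all $t\in\Gamma$ and $x\in Q_t$.
\end{lemma}

\begin{proof}
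By~\eqref{eq:whitney}, a curve that starts in $Q_t$ and has quasihyperbolic
length below a small absolute constant stays in $Q_t^*$. Two squares that meet
only at a corner are both adjacent to a third. Choose $o$ with $x_0\in Q_o$,
and cut a nearly minimizing curve from $x_0$ to $x\in Q_t$ into short pieces.
We find that the distance from $o$ to $t$ in the adjacency graph is at most
$C(1+k_\Omega(x))$. For $t\neq o$ let $t^-$ be a neighbor of $t$ that is closer
to $o$ in this graph.
\end{proof}

\begin{lemma}\label{lem:edge}
Given a Whitney tree and $t\ne o$, there is a vector field $v_t$ vanishing
outside $Q_t\cup Q_{t^-}$ such that $\dv v_t=\phi_{Q_t}-\phi_{Q_{t^-}}$ and
$|v_t|\le C/\ell_t$.
\end{lemma}

\begin{proof}
Call the two squares $S$ and $Q$, with $|S|\le|Q|$. One side of $S$ lies in
$\partial Q$. Let $S'\subset Q$ be the reflection of $S$ in this side. Apply
Lemma~\ref{lem:div} to $\phi_S-\phi_{S'}$ on $S\cup S'$ and to
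$\phi_{S'}-\phi_Q$ on $Q$. Add the two fields, and change the sign if
necessary.
\end{proof}

\section{A lower bound for arbitrary measures}\label{sec:lower}

In this section we apply Lemma~\ref{lem:dual} to a truncated logarithmic
potential of $\mu_n-\nu_m$. The density enters as a weight on the charges, so
it is never differentiated. Fix a smooth nondecreasing function $\vartheta$
with $\vartheta=0$ on $(-\infty,1]$ and $\vartheta=1$ on $[2,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $|\{\rho>0\}|>0$. Fix $0<\eps<1/4$ and
$0<\Lambda<|\{\rho>0\}|$. For Lebesgue almost every $z$ we have
$\mu(\overline B(z,r))/(\pi r^2)\to\rho(z)$ as $r\to0$. Hence there are
$M\ge1$, $r_0\in(0,1]$ and a bounded Borel set $E$ with $|E|>\Lambda$ such that
the singular part of $\mu$ vanishes on $E$ and
\begin{equation}\label{eq:E}
M^{-1}\le\rho(z)\le M,\qquad
\mu(\overline B(z,r))\le(1+\eps)\pi r^2\rho(z)
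\end{equation}
for all $z\in E$ and $0<r\le r_0$. Put $a=1/\rho$ on $E$ and $a=0$ elsewhere,
so that $a\,d\mu=\one_E\,dx$. Constants below may depend on $\eps,M,r_0$ and
$E$.

Let $\delta=n^{-(1-\eps)/2}$, with $n$ so large that $4\delta\le r_0$, and
define
\[
G(x)=\frac1{2\pi}\int_{|x|}^\infty
\big(\vartheta(s/\delta)-\vartheta(2s/r_0)\big)\frac{ds}s .
\]
This function is smooth, vanishes for $|x|\ge r_0$ and is constant for
$|x|\le\delta$. Moreover,
\begin{gather*}
0\le G\le G(0)=\frac1{2\pi}\log\frac1\delta+O(1),\\
|\nabla G(x)|\le\frac1{2\pi|x|},\qquad |D^kG(x)|\le\frac C{|x|^k}\quad(k=2,3).
\end{gather*}
For $z\in E$, Fubini's theorem and~\eqref{eq:E} give
\begin{equation}\label{eq:G0}
\int G(y-z)\,d\mu(y)\le\frac1{2\pi}\int_0^{r_0}\mu(\overline B(z,s))\frac{ds}s\le C
\end{equation}
and
\begin{align}
\int|\nabla G(y-z)|^2d\mu(y)
&\le\frac1{4\pi^2}\Big(\frac{\mu(\overline B(z,r_0))}{r_0^2}
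+2\int_\delta^{r_0}\mu(\overline B(z,s))\frac{ds}{s^3}\Big)\notag\\
&\le\frac{(1+\eps)\rho(z)}{2\pi}\log\frac1\delta+C.\label{eq:G1}
\end{align}
Let $\sigma=\mu_n-\nu_m$ and $\theta=\frac1n+\frac1m$, and define
\[
f(y)=\int G(y-z)a(z)\,d\sigma(z).
\]

We first compute the linear term. The measures $\mu_n-\mu$ and $\nu_m-\mu$ are
independent and centered. Therefore, by~\eqref{eq:G0},
\begin{align}
\E\int f\,d\sigma
&=\theta\Big(G(0)\int a\,d\mu-\iint G(y-z)a(z)\,d\mu(y)\,d\mu(z)\Big)\notag\\
&=\theta\Big(\frac{|E|}{2\pi}\log\frac1\delta+O(1)\Big).\label{eq:linear}
\end{align}

For the quadratic term put $\xi(y,z)=a(z)\nabla G(y-z)$. If $m=\infty$, then
$\E|\nabla f(y)|^2\le\theta\int|\xi(y,\cdot)|^2d\mu$ for every $y$. If
$m<\infty$, then $\E\int|\nabla f|^2d\nu_m=\E|\nabla f(Y_1)|^2$. Since
$\xi(y,y)=0$, conditionally on $Y_1=y$ we have
\[
\nabla f(Y_1)=\frac1n\sum_{i=1}^n\xi(y,X_i)-\frac1m\sum_{i=2}^m\xi(y,Y_i).
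\]
This vector has mean $m^{-1}\int\xi(y,\cdot)\,d\mu$ and total variance at most
$(\frac1n+\frac{m-1}{m^2})\int|\xi(y,\cdot)|^2d\mu$. So its second moment is
again at most $\theta\int|\xi(y,\cdot)|^2d\mu$. In both cases,
by~\eqref{eq:G1} and the identity $\int a^2\rho\,d\mu=|E|$,
\begin{equation}\label{eq:quadratic}
\E\int|\nabla f|^2d\nu_m
\le\theta\Big(\frac{(1+\eps)|E|}{2\pi}\log\frac1\delta+C\Big).
\end{equation}

It remains to control the Hessian. For fixed $y$, each entry of
$a(X_1)D^2G(y-X_1)$ is bounded by $C\delta^{-2}$. Its second moment is at most
$CM\int_{|x|\ge\delta}|x|^{-4}dx\le C\delta^{-2}$. Bernstein's inequality,
applied separately to $\mu_n-\mu$ and $\nu_m-\mu$, gives
\[
\PP\big(|D^2f(y)|>\eps/2\big)\le C\exp(-cn\delta^2)=C\exp(-cn^\eps).
\]
The function $f$ is supported in a fixed bounded set and
$|D^3f|\le C\delta^{-3}$. Take a union bound over a grid of mesh $c\delta^3$.
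The event $\mathcal B=\{\sup|D^2f|>\eps\}$ then has probability at most
$Cn^3\exp(-cn^\eps)$.

We use Lemma~\ref{lem:dual} outside $\mathcal B$. On $\mathcal B$ we use
$W_2^2\ge0$ and $|\int f\,d\sigma|\le C\log n$. With~\eqref{eq:linear}
and~\eqref{eq:quadratic} this gives
\[
\cost_{n,m}\ge\theta\Big[\Big(2-\frac{1+\eps}{1-\eps}\Big)
\frac{(1-\eps)|E|}{4\pi}\log n-C\Big].
\]
Let $n\to\infty$, then $\eps\to0$ and $\Lambda\to|\{\rho>0\}|$.
\end{proof}

\section{Unit flows and the expected transport cost}\label{sec:flows}

Let $\mathcal D$ be a finite or countable family of squares, which we call
\emph{cells}, with disjoint interiors and bounded union $U$. Let
$0<\lambda_D\le1/2$ be numbers with $\sum_D\lambda_D=1$. Choose cells
$D_1,\dots,D_n$ independently with probabilities $\lambda_D$, and define
\begin{equation}\label{eq:w}
w=\sum_D\lambda_D\phi_D,\qquad w_n=\frac1n\sum_{i=1}^n\phi_{D_i}.
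\end{equation}
It is known that $W_2^2$ is at most four times the square of a weighted
negative Sobolev norm; see Peyre~\cite{Pe} and Ledoux~\cite{Le}. The next lemma
uses the same kind of interpolation. It shows that in expectation the factor is
close to $1$, except on cells that receive few points.

\begin{lemma}\label{lem:flows}
Let $\phi$ be a fixed probability density. For each $D\in\mathcal D$ let $j_D$
be an integrable vector field, vanishing outside $U$, with
$\dv j_D=\phi_D-\phi$. Put $T=\sum_D\lambda_D|j_D|^2$. Let $0<\eps\le1/4$, and
let $L$ be the union of the cells with $n\lambda_D<36\eps^{-4}$. Then
\[
n\,\E W_2^2(w_n,w)\le(1+3\eps)\int_U\frac Tw+\frac2\eps\int_L\frac Tw .
\]
\end{lemma}

\begin{proof}
We may assume that $\int_UT/w<\infty$. The series $J=\sum_D\lambda_Dj_D$ then
converges in $L^1$, because
$\int\sum_D\lambda_D|j_D|\le\int T^{1/2}\le(\int_UT/w)^{1/2}$. The field
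\[
j=\frac1n\sum_{i=1}^n(j_{D_i}-J)
\]
satisfies $\dv j=w_n-w$, and $\E|j(y)|^2\le T(y)/n$ for almost every $y$.

Let $s(\tau)=1-(1-\tau)^{1+\eps}$. We apply Lemma~\ref{lem:BB} to
$\sigma_\tau=(1-s(\tau))w+s(\tau)w_n$ and $v_\tau=-s'(\tau)j/\sigma_\tau$. We
have $\sigma_\tau\ge(1-\eps)w$ where $w_n\ge(1-\eps)w$, and
$\sigma_\tau\ge(1-s(\tau))w$ everywhere. Also,
\begin{gather*}
\int_0^1\frac{s'(\tau)^2}{1-\eps}\,d\tau
=\frac{(1+\eps)^2}{(1+2\eps)(1-\eps)}\le1+2\eps,\\
\int_0^1\frac{s'(\tau)^2}{1-s(\tau)}\,d\tau=\frac{(1+\eps)^2}\eps\le\frac2\eps .
\end{gather*}
Hence, with $P=U\cap\{w_n<(1-\eps)w\}$,
\begin{equation}\label{eq:split}
W_2^2(w_n,w)\le(1+2\eps)\int_{U\setminus P}\frac{|j|^2}w
+\frac2\eps\int_P\frac{|j|^2}w .
\end{equation}
The expected contribution of $L$ to the right-hand side is at most
$\frac2{\eps n}\int_LT/w$.

Now let $D$ be a cell whose mass $\lambda=\lambda_D$ satisfies
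$n\lambda\ge36\eps^{-4}$. Fix an interior point $y$ of $D$ with $T(y)<\infty$.
The vectors $\xi_i=j_{D_i}(y)-J(y)$ are centered, and $\E|\xi_i|^2\le T(y)$. On
the event $D_i=D$ the vector $\xi_i$ equals a constant $\xi$, and
$\lambda|\xi|^2\le T(y)$. Given $D_i\ne D$, it has mean
$-\lambda\xi/(1-\lambda)$ and second moment at most $2T(y)$. Condition on the
set $I=\{i:D_i=D\}$ and write $N=\#I$. The conditional mean of $\sum_i\xi_i$ is
$(N-n\lambda)\xi/(1-\lambda)$, and so
\[
n^2\,\E\big[|j(y)|^2\,\big|\,I\big]
\le T(y)\Big(\frac{4(N-n\lambda)^2}\lambda+2n\Big).
\]
The event $y\in P$ is the event $N<(1-\eps)n\lambda$. By Chebyshev's inequality
and~\eqref{eq:fourth},
\[
\PP(y\in P)\le\frac1{\eps^2n\lambda},\qquad
\E\big[(N-n\lambda)^2\one_P(y)\big]
\le\frac{\E(N-n\lambda)^4}{(\eps n\lambda)^2}\le\frac4{\eps^2}.
\]
Therefore
\[
\E\big[|j(y)|^2\one_P(y)\big]\le\frac{18}{\eps^2n\lambda}\,\frac{T(y)}n
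\le\frac{\eps^2}2\,\frac{T(y)}n .
\]
Thus the expected contribution of $D$ to~\eqref{eq:split} is at most
$\frac{1+3\eps}n\int_DT/w$. Summing over $D$ proves the lemma.
\end{proof}

\section{A local-to-global criterion for the area law}\label{sec:upper}

Throughout this section $\Omega$ is a bounded domain with a Whitney tree, and
$\mu=\rho\,dx$ is a probability measure on $\Omega$ with
$1/\rho\in L^1_{\rm loc}(\Omega)$. In particular, $\rho>0$ almost everywhere in
$\Omega$.

For a dyadic number $r$, let $\Sq_r$ be the family of dyadic squares of side
$r$ that lie in a Whitney square of side at least $4r$. If $S\in\Sq_r$ lies in
$Q_t$, then $3S\subset Q_t^*$ by~\eqref{eq:whitney}. Define
\[
F_r=\sum_{S\in\Sq_r}\avg\rho S\,\avg{1/\rho}{3S}\,\one_S .
\]
For $\delta>0$ define
\[
\Gamma_\delta=\{t\in\Gamma:\diam\Omega_t\ge\delta\},\qquad
\Theta(\delta)=\sum_{t\in\Gamma_\delta}\mu(\Omega_t)\,\avg{1/\rho}{Q_t^*}.
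\]

\begin{definition}
We say that $\rho$ satisfies the \emph{local condition} if the functions $F_r$
are uniformly integrable. That is,
\[
\omega(s)=\sup_r\,\sup_{|A|\le s}\int_AF_r\,dx
\]
is finite for all $s$ and tends to $0$ as $s\to0$. We say that $\rho$ satisfies
the \emph{global condition} if $\Theta(\delta)=o(\log\frac1\delta)$ as
$\delta\to0$.
\end{definition}

\begin{theorem}\label{thm:criterion}
If $\rho$ satisfies the local and the global condition, then the area law
holds.
\end{theorem}

Assume both conditions for the rest of this section. We first discretize $\mu$.
For large $n$ choose a dyadic number $\delta$ with
\begin{equation}\label{eq:delta}
(\log n)^{1/2}\le n\delta^2<4(\log n)^{1/2}.
\end{equation}
The set $\Gamma_\delta$ contains the root, every $t$ with $\ell_t\ge\delta$,
and all ancestors of its elements. Let $t\in\Gamma_\delta$. If
$\ell_t\ge\delta$, divide $Q_t$ into dyadic squares of side $\delta$ and take
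these as cells. If $\ell_t<\delta$, take $Q_t$ itself as a cell. The union of
the cells is $U=\bigcup_{t\in\Gamma_\delta}Q_t$.

We assign a cell $D(x)$ to almost every $x\in\Omega$. If $x\in U$, then $D(x)$
is the cell containing $x$. Otherwise $x\in Q_s$ with $s\notin\Gamma_\delta$.
Let $t$ be the last vertex in $\Gamma_\delta$ on the path from $o$ to $s$, and
let $D(x)$ be a fixed cell in $Q_t$. The next vertex $t'$ on this path has
$x\in\Omega_{t'}$ and $\diam\Omega_{t'}<\delta$. Hence $\ell_{t'}\le\delta/2$
and $\ell_t\le2\delta$. In both cases
\begin{equation}\label{eq:near}
D(x)\subset B(x,4\delta).
\end{equation}

Put $\lambda_D=\mu(\{x:D(x)=D\})$ and $D_i=D(X_i)$, and define $w$ and $w_n$
by~\eqref{eq:w}. Then $\lambda_D\ge\mu(D)>0$. By~\eqref{eq:near} and absolute
continuity, $\lambda_D\le1/2$ for all $D$ when $n$ is large. Spreading the mass
at $x$ uniformly over $D(x)$ shows that $W_2(\mu,w)$ and $W_2(\mu_n,w_n)$ are
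at most $4\delta$. Thus
\begin{equation}\label{eq:triangle}
\cost_{n,\infty}^{1/2}\le\big(\E W_2^2(w_n,w)\big)^{1/2}+8\delta .
\end{equation}
We will use three more properties of this construction.
\begin{itemize}
\item[(i)] On each cell $D$ we have $1/w\le1/\avg\rho D\le\avg{1/\rho}D$, by
Jensen's inequality.
\item[(ii)] If $\ell_t\ge4\delta$, then $Q_t^*$ is a union of cells of side
$\delta$, and $w=\avg\rho D$ on every cell $D\subset Q_t$. In particular, if
$S\in\Sq_r$ with $r\ge\delta$, then $S$ and $3S$ are unions of cells of side
$\delta$.
\item[(iii)] If $t\in\Gamma_\delta$, the sum of $\lambda_D$ over the cells
$D\subset\Omega_t$ equals $\mu(\Omega_t)$.
\end{itemize}

We now build the flows. For $R>0$ let
\[
V_R(x)=\frac x{2\pi|x|^2}\Big(1-\frac{|x|^2}{R^2}\Big)_+ .
\]
Its divergence is the unit mass at the origin minus $\phi_{B(0,R)}$. For a cell
$D\subset Q_t$ define
\[
h_D=\big(V_{\ell_t/4}\,\one_{\{|x|>\delta\}}\big)*\phi_D
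\quad\text{if }\ell_t\ge4\delta,\qquad h_D=0\quad\text{otherwise}.
\]
By (ii), $h_D$ vanishes outside $U$. The first lemma completes $h_D$ to a flow
from $D$ to the root at negligible cost.

\begin{lemma}\label{lem:rest}
There are bounded vector fields $j_D$, vanishing outside $U$, such that
$\dv j_D=\phi_D-\phi_{Q_o}$ and
\[
\sum_D\lambda_D\int_U\frac{|j_D-h_D|^2}w=o(\log n).
\]
\end{lemma}

\begin{proof}
Let $D\subset Q_t$, and suppose first that $\ell_t\ge4\delta$. Put $R=\ell_t/4$
and $e_D=(V_R\one_{\{|x|\le\delta\}})*\phi_D$. Then
$|e_D|\le\delta^{-1}\one_{3D}$ and
\[
\dv(h_D+e_D)=\phi_D-\phi_{B(0,R)}*\phi_D .
\]
The last function is a probability density, bounded by $C\ell_t^{-2}$ and
supported in $\frac32Q_t$. Lemma~\ref{lem:div} gives a field $u_D$, supported
in $\frac32Q_t\subset U$, with $\dv u_D=\phi_{B(0,R)}*\phi_D-\phi_{Q_t}$ and
$|u_D|\le C/\ell_t$.

If instead $\ell_t\le2\delta$, then $\phi_D\le4\ell_t^{-2}$. In this case put
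$e_D=0$. Lemma~\ref{lem:div} gives $u_D$, supported in $Q_t$, with
$\dv u_D=\phi_D-\phi_{Q_t}$ and $|u_D|\le C/\ell_t$.

With the fields $v_s$ of Lemma~\ref{lem:edge}, define
\[
j_D=h_D+e_D+g_D,\qquad g_D=u_D+\sum_{o\ne s\preceq t}v_s .
\]
The divergences telescope to $\phi_D-\phi_{Q_o}$, and all the terms vanish
outside $U$. By (i) and (ii),
\[
\sum_D\lambda_D\int_U\frac{|e_D|^2}w
\le\sum_{D\in\Sq_\delta}\frac{\mu(D)}{\delta^2}\int_{3D}\frac1\rho
=9\int F_\delta\le C .
\]
The sets $Q_s^*$ have bounded overlap, so
$|g_D|^2\le C\sum_{s\preceq t}\ell_s^{-2}\one_{Q_s^*\cap U}$. Up to a null set,
$Q_s^*\cap U$ is a union of cells. Hence (i) and (iii) give
\[
\sum_D\lambda_D\int_U\frac{|g_D|^2}w
\le C\sum_{s\in\Gamma_\delta}\frac{\mu(\Omega_s)}{\ell_s^2}\int_{Q_s^*}\frac1\rho
\le C\,\Theta(\delta)=o(\log n).\qedhere
\]
\end{proof}

The second lemma identifies the constant.

\begin{lemma}\label{lem:main}
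Let $H=\sum_D\lambda_D|h_D|^2$. Fix $0<\eps\le1/4$ and let $L$ be as in
Lemma~\ref{lem:flows}. Then
\[
\int_U\frac Hw\le\Big(\frac{|\Omega|}{4\pi}+o(1)\Big)\log n,\qquad
\int_L\frac Hw=o(\log n).
\]
\end{lemma}

\begin{proof}
For dyadic $r$ let $\kappa_r(z)=(2\pi|z|)^{-2}\one_{\{r/2<|z|\le r\}}$. Then
\begin{equation}\label{eq:kappa}
\int\kappa_r=\frac{\log2}{2\pi},\qquad \kappa_r\le\frac1{\pi^2r^2}.
\end{equation}
If $D\subset Q_t$, Jensen's inequality gives
$|h_D|^2\le\sum_{2\delta\le r\le\ell_t/4}\kappa_r*\phi_D$. Hence, for every
measurable $A\subset U$,
\begin{equation}\label{eq:scales}
\int_A\frac Hw\le\sum_{r\ge2\delta}\sum_{S\in\Sq_r}I_A(S),
\end{equation}
where
\[
I_A(S)=\int_S\int_{3S\cap A}\kappa_r(y-x)\frac{w(x)}{w(y)}\,dy\,dx .
\]
By (i), (ii) and~\eqref{eq:kappa}, every square in this sum satisfies
\begin{equation}\label{eq:crude}
I_A(S)\le\frac{\mu(S)}{\pi^2r^2}\int_{3S}\frac1\rho\le\int_SF_r .
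\end{equation}

Fix $0<\eta<1$. Call $S\in\Sq_r$ \emph{regular} if there is a number
$b\ge\eta$ such that
\[
\big\langle\,|\rho/b-1|+|b/\rho-1|\,\big\rangle_{3S}\le\eta .
\]
This notion does not depend on $n$. Let $S$ be regular, with $r\ge2\delta$.
Define functions $f$ and $g$ on $3S$ by $f=\avg{|\rho/b-1|}D$ and
$g=\avg{|b/\rho-1|}D$ on each cell $D\subset3S$. By (i) and (ii),
\[
\frac wb\le1+f\ \text{ on }S,\qquad \frac bw\le1+g\ \text{ on }3S,\qquad
\int_{3S}(f+g)\le9\eta r^2 .
\]
Expanding the product $(1+f(x))(1+g(y))$ and using~\eqref{eq:kappa}, we get
\begin{equation}\label{eq:regular}
I_U(S)\le\Big(\frac{\log2}{2\pi}+C\eta\Big)|S|
\end{equation}
with an absolute constant $C$.

Almost everywhere on $3S\cap L$ we have $w<36\eps^{-4}/(n\delta^2)$.
By~\eqref{eq:delta} this is at most $\eta/2$ once $n$ is large in terms of
$\eps$ and $\eta$. Then $2\le b/w\le1+g$ on this set, and so $b/w\le2g$ there.
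It follows that
\begin{equation}\label{eq:light}
I_L(S)\le\frac1{\pi^2r^2}\int_S(1+f)\int_{3S}2g\le C\eta|S| .
\end{equation}

Let $B_r$ be the union of the squares in $\Sq_r$ that are not regular. Suppose
that $x\in\Omega$ is a Lebesgue point of both $\rho$ and $1/\rho$, and that
$\rho(x)\ge\eta$. Taking $b=\rho(x)$, we see that $x\notin B_r$ for all small
$r$. Since $|\Omega|<\infty$, there is $r_\eta>0$ such that
\[
|B_r|\le s_\eta:=\eta+|\{x\in\Omega:\rho(x)<\eta\}|
\qquad\text{for all }r\le r_\eta .
\]
Note that $s_\eta\to0$ as $\eta\to0$. For $2\delta\le r\le r_\eta$ we
use~\eqref{eq:regular} and~\eqref{eq:light} on the regular squares,
and~\eqref{eq:crude} on the others. This gives
\begin{align*}
\sum_{S\in\Sq_r}I_U(S)&\le\frac{\log2}{2\pi}|\Omega|+C\eta|\Omega|+\omega(s_\eta),\\
\sum_{S\in\Sq_r}I_L(S)&\le C\eta|\Omega|+\omega(s_\eta).
\end{align*}
By~\eqref{eq:delta}, the number of these scales is $(1+o(1))\log n/(2\log2)$.
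Only finitely many scales $r>r_\eta$ have $\Sq_r\ne\emptyset$, and
by~\eqref{eq:crude} their contribution to~\eqref{eq:scales} is bounded
independently of $n$. Divide by $\log n$, let $n\to\infty$, and then let
$\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The lower bound in~\eqref{eq:law} is Theorem~\ref{thm:lower}. For the upper
bound, apply Lemma~\ref{lem:flows} to the fields of Lemma~\ref{lem:rest}. We
have
\[
T\le(1+\eps)H+(1+\eps^{-1})\sum_D\lambda_D|j_D-h_D|^2 .
\]
Lemmas~\ref{lem:rest} and~\ref{lem:main} therefore give
\[
\limsup_{n\to\infty}\frac n{\log n}\E W_2^2(w_n,w)
\le(1+3\eps)(1+\eps)\frac{|\Omega|}{4\pi}.
\]
Here $\eps$ is arbitrarily small, and $n\delta^2=o(\log n)$. So
\eqref{eq:triangle} proves~\eqref{eq:law} for $m=\infty$.

To pass to finite $m$ we couple both samples to $\mu$, as in~\cite{AST}. Let
$\Phi_n$ and $\Psi_m$ be the optimal maps from $\mu$ to $\mu_n$ and to $\nu_m$.
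They exist and are unique because $\mu$ is absolutely continuous, and they are
independent. Put $b_n(x)=\E\Phi_n(x)-x$, so that $\E\Psi_m(x)-x=b_m(x)$. Then
\begin{equation}\label{eq:glue}
\cost_{n,m}\le\E\int|\Phi_n-\Psi_m|^2d\mu
=\cost_{n,\infty}+\cost_{m,\infty}-2\int b_n\cdot b_m\,d\mu .
\end{equation}
Take $m=n$. By Theorem~\ref{thm:lower} and the case already proved,
\[
2\|b_n\|_{L^2(\mu)}^2\le2\,\cost_{n,\infty}-\cost_{n,n}\le o(n^{-1}\log n).
\]
Hence the last term in~\eqref{eq:glue} is $o(n^{-1}\log n)$, uniformly in
$m\ge n$. Since $m^{-1}\log m\le m^{-1}\log n+n^{-1}$,
inequality~\eqref{eq:glue} gives the upper bound in~\eqref{eq:law}, uniformly
in $m\ge n$.
\end{proof}

\section{The area law on John domains and H\"older domains}\label{sec:main}

We now verify the two conditions of Theorem~\ref{thm:criterion}. Since $\Omega$
is bounded, in case (a) of Theorem~\ref{thm:john} we may assume that $q=p'$ is
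the conjugate exponent of $p$. In that case we extend both $\rho_0$ and
$1/\rho_0$ by zero outside $\Omega$. The local condition needs no assumption on
the domain.

\begin{lemma}\label{lem:local}
Let $\Omega$ be a bounded domain and let $\rho=d^\beta\rho_0$, where
$\beta\ge0$ and $\rho_0$ satisfies {\rm(a)} or {\rm(b)} of
Theorem~\ref{thm:john}. Then $1/\rho\in L^1_{\rm loc}(\Omega)$, and $\rho$
satisfies the local condition.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $S\in\Sq_r$. By~\eqref{eq:whitney}, $d$ is
comparable to a constant on $3S$, so $F_r\le C\avg{\rho_0}S\avg{1/\rho_0}{3S}$
on $S$. In case (b) the functions $F_r$ are therefore uniformly bounded.

In case (a) put $A_rf(x)=\avg f{B(x,3r)}$. Then
$F_r\le C\,A_r\rho_0\cdot A_r(1/\rho_0)$. The operator $A_r$ is a contraction
on every Lebesgue space, so for measurable $E$,
\[
\int_EF_r\le C\|A_r\rho_0\|_{L^p(E)}\|1/\rho_0\|_{L^{p'}} .
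\]
If $p<\infty$, then $A_r\rho_0\to\rho_0$ in $L^p$ as $r\to0$. Hence the
functions $(A_r\rho_0)^p$, for dyadic $r\le\diam\Omega$, are uniformly
integrable, and the lemma follows. If $p=\infty$, exchange the roles of
$\rho_0$ and $1/\rho_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:john}]
By Theorem~\ref{thm:criterion} and Lemma~\ref{lem:local}, it suffices to check
the global condition. We use the tree of Proposition~\ref{prop:john}. We may
assume that $K\ge9$, so that $\Omega_t\cup Q_t^*\subset KQ_t$. Since
$d\le C\ell_t$ on $\Omega_t$ and $d\ge c\ell_t$ on $Q_t^*$,
\begin{equation}\label{eq:Theta}
\Theta(\delta)\le C\sum_{t\in\Gamma_\delta}\avg{1/\rho_0}{Q_t^*}\int_{\Omega_t}\rho_0 .
\end{equation}

In case (b), the $A_2$ condition on $KQ_t$ bounds the term with index $t$ by
$C|Q_t|$. Thus $\Theta(\delta)\le C|\Omega|$.

In case (a) with $1<p\le\infty$, consider the Hardy-type operator
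\[
\mathcal Hf=\sum_{t\in\Gamma}\frac{\one_{Q_t^*}}{|Q_t|}\int_{\Omega_t}|f| ,
\]
a variant of the one in~\cite{L1} and~\cite[Section~3]{CLO}. Each term is at
most $K^2\one_{Q_t^*}\mathcal Mf$, where $\mathcal M$ is the Hardy--Littlewood
maximal operator over squares. By bounded overlap,
$\mathcal Hf\le C\mathcal Mf$, so $\mathcal H$ is bounded on $L^p$. Therefore
\[
\Theta(\delta)\le C\int_\Omega\frac{\mathcal H\rho_0}{\rho_0}
\le C\|\rho_0\|_{L^p}\|1/\rho_0\|_{L^{p'}} .
\]

Finally, let $p=1$. Here we use the restriction to $\Gamma_\delta$. The
function $1/\rho_0$ is bounded, so~\eqref{eq:Theta} gives
\[
\Theta(\delta)\le C\int_\Omega\rho_0N_\delta\,dx,\qquad
N_\delta(x)=\#\{t\in\Gamma_\delta:x\in\Omega_t\}.
\]
If $t\in\Gamma_\delta$, then $\delta/(2K)\le\ell_t\le\diam\Omega$. For each
side length, at most $C$ Whitney squares satisfy $x\in KQ_t$. Hence
$N_\delta\le C\log(1/\delta)$ for $\delta\le1/2$. On the other hand, if $x$ is
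an interior point of $Q_s$, then $N_\delta(x)$ is at most the number of
ancestors of $s$, which does not depend on $\delta$. By dominated convergence,
$\Theta(\delta)/\log(1/\delta)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qh}]
The local condition holds by Lemma~\ref{lem:local} with $p=1$ and $\beta=0$.
For the tree of Lemma~\ref{lem:qh},
\[
\Theta(\delta)\le C\sum_{s\in\Gamma}\mu(\Omega_s)
=C\sum_{t\in\Gamma}\mu(Q_t)\,\#\{s:s\preceq t\}
\le C\int_\Omega(1+k_\Omega)\,d\mu<\infty .
\]
So Theorem~\ref{thm:criterion} applies.

Now let $\Omega$ be a bounded $C^\alpha$ domain; we may assume that
$0<\alpha<1$. Near a boundary point write $\Omega$ as $\{x_2<g(x_1)\}$, and put
$h(x)=g(x_1)-x_2$. In a smaller neighborhood the H\"older condition gives
$d(x)\ge c\,h(x)^{1/\alpha}$. Move vertically down from $x$ to a fixed compact
subset of $\Omega$, on which $k_\Omega$ is bounded. We obtain
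\begin{equation}\label{eq:holder}
k_\Omega(x)\le C+C\int_{h(x)}^\infty s^{-1/\alpha}ds\le C\,h(x)^{1-1/\alpha}.
\end{equation}
If $\alpha>1/2$, the exponent is greater than $-1$. By Fubini's theorem and the
compactness of $\partial\Omega$, we get $k_\Omega\in L^1(\Omega)$. This proves
the last assertion.
\end{proof}

\section{Necessity of the integrability and H\"older conditions}
\label{sec:necessity}

In this section we prove Theorem~\ref{thm:sharp}. The examples contain regions
that hold substantial mass but are poorly connected to the rest of the domain.
The following lemma turns the fluctuations of the number of points in such
regions into a lower bound for the cost.

\begin{lemma}\label{lem:test}
Let $\zeta_i:\R^2\to[0,1]$ be finitely many smooth functions with bounded
gradients, and suppose that $v_i=\Var\zeta_i(X_1)\ge1/n$. Let $\tau_i\ge0$
satisfy $\sum_i\tau_i|D^2\zeta_i|\le1/2$ on $\R^2$. Then for $n\le m\le\infty$,
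\[
\cost_{n,m}\ge\sum_i\tau_i\Big(\frac{v_i}n\Big)^{1/2}
-2\int\Big(\sum_i\tau_i|\nabla\zeta_i|\Big)^2d\mu .
\]
\end{lemma}

\begin{proof}
Let $Z_i=n\int\zeta_i\,d(\mu_n-\mu)$. By H\"older's inequality
and~\eqref{eq:fourth},
\[
\E|Z_i|\ge\frac{(\E Z_i^2)^{3/2}}{(\E Z_i^4)^{1/2}}\ge\frac12(nv_i)^{1/2}.
\]
Apply Lemma~\ref{lem:dual} with $\eps=1/2$ to the measures $\mu_n,\nu_m$ and
the function $f=\sum_i\tau_i\sgn(Z_i)\zeta_i$, and take expectations. Since $f$
is independent of $\nu_m$, we may replace $\nu_m$ by $\mu$ in both terms.
\end{proof}

\subsection*{Densities with too little integrability}
We prove part (a). Since $\frac2p+\frac2q>2$, we can choose $a,b\ge0$ with
$a+b>2$, $bq<2$, and either $ap<2$ (if $p<\infty$) or $a=0$ (if $p=\infty$).
For $k\ge1$ let $r_k=8^{-k}$ and $z_k=(4r_k,\frac12)$. The discs $B(z_k,2r_k)$
are disjoint and lie in $\Omega=(0,1)^2$. Let $\rho$ be the probability density
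proportional to
\[
\begin{cases}
r_k^{-a}&\text{on }B(z_k,r_k),\\
r_k^{b}&\text{on }B(z_k,2r_k)\setminus B(z_k,r_k),\\
1&\text{elsewhere in }\Omega .
\end{cases}
\]
By the choice of $a$ and $b$, we have $\rho\in L^p$ and $1/\rho\in L^q$.

Put $\theta=1/(3+a+2b)$. For large $n$ choose $k$ so that $r=r_k$ satisfies
$n^{-\theta}\le r<8n^{-\theta}$, and let $\zeta(x)=1-\vartheta(|x-z_k|/r)$.
Since $\Var\zeta(X_1)\ge\mu(\{\zeta=1\})\,\mu(\{\zeta=0\})$, we have
\[
\Var\zeta(X_1)\ge cr^{2-a},\qquad \int|\nabla\zeta|^2d\mu\le Cr^b,\qquad
|D^2\zeta|\le Cr^{-2}.
\]
Take $\tau=c_1n^{-1/2}r^{1-a/2-b}$, where $c_1$ is a small constant. By the
choice of $\theta$, we have $nr^{2-a}\to\infty$ and $\tau r^{-2}\to0$. So
Lemma~\ref{lem:test} applies for large $n$, and it gives
\[
n\,\cost_{n,m}\ge(cc_1-Cc_1^2)\,r^{2-a-b}\ge c'\,n^{\theta(a+b-2)}.
\]
This proves (a) for every $\gamma<\theta(a+b-2)$.

\subsection*{Domains with H\"older exponent at most one half}
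We prove parts (b) and (c) together. Fix $0<\alpha\le1/2$ and $A\ge1$. Let
$\psi:\R\to[0,1]$ be $1$-periodic and $4$-Lipschitz, with $\psi=0$ on
$[-\frac18,\frac18]$ and $\psi=1$ on $[\frac38,\frac58]$. Choose an integer
$b$, depending only on $\alpha$, with $\sum_{j\ge1}b^{-j\alpha}\le1/80$. Put
\[
s_k=b^{-k},\qquad h_k=As_k^\alpha ,
\]
and choose $k_0\ge1$ with $\sum_{k\ge k_0}h_k\le1$. Define
\[
g(x_1)=\sum_{k\ge k_0}h_k\psi(x_1/s_k)\quad\text{for }0\le x_1\le1,
\]
and $g=0$ elsewhere. We have $g(0)=g(1)=0$, and
$\sum_kh_k\min\{1,4s/s_k\}\le C_\alpha As^\alpha$ for $s>0$. So $g$ is
$\alpha$-H\"older on $\R$, and
\[
\Omega=\{x:-1<x_1<2,\ -1<x_2<g(x_1)\}
\]
is a $C^\alpha$ domain with $3\le|\Omega|\le4$. Let $\mu$ be its uniform
measure. In the rest of the proof the constants $C$ and $c$ are absolute.

Let $k\ge k_0$, and let $I=[is_k,(i+1)s_k]$ be one of the $s_k^{-1}$ intervals
of this form in $[0,1]$. Put $y_I=\sum_{k_0\le l<k}h_l\psi(is_k/s_l)$. Since
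$1-\alpha\ge\alpha$, the choice of $b$ gives, for $x_1\in I$,
\begin{equation}\label{eq:tooth}
|g(x_1)-y_I-h_k\psi(x_1/s_k)|
\le4s_k\sum_{k_0\le l<k}\frac{h_l}{s_l}+\sum_{l>k}h_l\le\frac{h_k}{10}.
\end{equation}
Fix a smooth function $\chi:\R\to[0,1]$ that is supported in $(0,1)$ and equals
$1$ on $[\frac18,\frac78]$. Define
\[
\zeta_I(x)=\chi\Big(\frac{x_1}{s_k}-i\Big)\,
\vartheta\Big(\frac{4(x_2-y_I)}{h_k}\Big).
\]
Since $h_k\ge s_k$, we have $|D^2\zeta_I|\le Cs_k^{-2}\one_{I\times\R}$.

Suppose that $x\in\Omega$, $x_1\in I$ and $x_2\ge y_I+h_k/4$.
By~\eqref{eq:tooth}, $\psi(x_1/s_k)>0$, so the first factor of $\zeta_I$ equals
$1$ near $x$. Hence the horizontal derivative of $\zeta_I$ vanishes in
$\Omega$, and
\begin{equation}\label{eq:grad}
|\nabla\zeta_I|\le Ch_k^{-1}\one_{R_I}\ \text{ in }\Omega,
\qquad R_I=I\times[y_I,y_I+h_k].
\end{equation}
Again by~\eqref{eq:tooth}, $\Omega$ contains the rectangle on which
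$\frac38<x_1/s_k-i<\frac58$ and $\frac12<(x_2-y_I)/h_k<\frac9{10}$. There
$\zeta_I=1$, while $\zeta_I=0$ for $x_2<0$. Thus
\begin{equation}\label{eq:var}
v_I=\Var\zeta_I(X_1)\ge cs_kh_k .
\end{equation}

Let $\mathcal K=\{k\ge k_0:s_k\ge n^{-1/6}\}$ and $u_k=(h_k/s_k)^{1/2}$. We
apply Lemma~\ref{lem:test} to all the functions $\zeta_I$ of levels
$k\in\mathcal K$, with $\tau_I=c_1n^{-1/2}h_ku_k$ and a small absolute constant
$c_1$. Its hypotheses hold for large $n$, because $nv_I\ge cn^{2/3}$ and
\[
\sum_I\tau_I|D^2\zeta_I|\le Cn^{-1/2}\sum_{k\in\mathcal K}s_k^{-5/2}\le Cn^{-1/12}.
\]
By~\eqref{eq:var},
\[
\sum_I\tau_I\Big(\frac{v_I}n\Big)^{1/2}
\ge\frac{cc_1}n\sum_{k\in\mathcal K}\frac{h_k^2}{s_k}.
\]
Let $E_k$ be the union of the rectangles $R_I$ of level $k$, so that
$|E_k|=h_k$. Since $u_{k+1}\ge2u_k$, we have
$(\sum_{k\in\mathcal K}u_k\one_{E_k})^2\le4\sum_{k\in\mathcal K}u_k^2\one_{E_k}$.
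So~\eqref{eq:grad} gives
\[
\int\Big(\sum_I\tau_I|\nabla\zeta_I|\Big)^2d\mu
\le\frac{Cc_1^2}n\sum_{k\in\mathcal K}\frac{h_k^2}{s_k}.
\]
For $c_1$ small enough we conclude that
\[
n\,\cost_{n,m}\ge cA^2\sum_{k\in\mathcal K}s_k^{2\alpha-1}.
\]
If $\alpha<1/2$, the largest term of the sum is at least
$b^{-1}n^{(1-2\alpha)/6}$. This proves (b). If $\alpha=1/2$, the sum equals
$\#\mathcal K=(1+o(1))\log n/(6\log b)$. Since $b$ and $c$ do not depend on
$A$, choosing $A$ large proves (c). \qed

\begin{remark}
The exponent $1$ in the hypothesis $k_\Omega\in L^1(\mu)$ of
Theorem~\ref{thm:qh} is also sharp. Given $0<s<1$, choose $\alpha<1/2$ with
$s(1/\alpha-1)<1$. By~\eqref{eq:holder}, the domain in
Theorem~\ref{thm:sharp}{\rm(b)} satisfies $k_\Omega\in L^s(\Omega)$, and the
area law fails for its uniform measure.
\end{remark}

\end{document}
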